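\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\rn{\mathbb R^n}
\def\PP{\mathcal P}
\def\MM{\mathcal M}
\def\BB{\mathcal B}
\def\GG{\mathcal G}
\def\EE{\mathcal E}
\def\uH{\underline H}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Poincar\'e-Sobolev inequalities of arbitrary order]{Poincar\'e-Sobolev inequalities of arbitrary order between Banach function spaces on the entire space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 42B25, 46E30, 46E35}
\keywords{Poincar\'e-Sobolev inequality, Banach function spaces, rearrangement-invariant spaces, maximal operators}

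\begin{abstract}
The inequality $\inf_P\|u-P\|_Y\le C\|\nabla^mu\|_X$ on $\rn$, where $P$ runs through the polynomials of degree at most $m-1$, is characterized. The order $m$ and the Banach function space $Y$ are arbitrary. The space $X$ is subject only to an averaging condition, which all rearrangement-invariant spaces and all Lebesgue spaces with Muckenhoupt weights satisfy. The best constant is shown to be comparable to the norm from $Y'$ to $X'$ of a maximal operator defined by polynomial approximation. Mihula's theorem for rearrangement-invariant spaces is a special case. Explicit conditions are derived for particular spaces.
\end{abstract}

\maketitle

\section{Introduction}

The derivatives of order $m$ determine a function up to a polynomial of degree at most $m-1$, and Poincar\'e-Sobolev inequalities are the quantitative form of this fact. Throughout the paper, $n\ge2$. The model result states that, for $1\le p<n$,
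\[
\|u-\bar u_B\|_{L^{\frac{np}{n-p}}(B)}\le C(n,p)\|\nabla u\|_{L^p(B)}
\]
on every ball $B\subseteq\rn$, where $\bar u_B$ is the mean of $u$. It remains true on $\rn$ with a suitable constant in place of the mean \cite[Theorem~1.78]{MZ}.

Mihula \cite[Theorem~3.1]{M20} extended this to higher orders and to rearrangement-invariant spaces $X$. He proved that if
\begin{equation}\label{hyp}
m<n\quad\text{and}\quad t^{\frac mn-1}\chi_{(1,\infty)}(t)\in X'(0,\infty),
\end{equation}
then every $u$ with $|\nabla^mu|\in X$ admits a polynomial $P$ of degree at most $m-1$ such that
\begin{equation}\label{mih}
\|u-P\|_{X^m}\le C(m,n)\|\nabla^mu\|_X .
\end{equation}
Here $X^m$ is the rearrangement-invariant space whose associate norm is $\|t^{m/n}g^{**}(t)\|_{X'(0,\infty)}$.

The hypothesis \eqref{hyp} excludes $X=L^p$ with $p\ge n/m$ and all orders $m\ge n$. Poincar\'e-Sobolev inequalities do exist in these cases, but their targets are in general not rearrangement invariant; see \cite{Rab} for Lebesgue spaces with power weights. One is therefore led to ask for which $m$, $X$ and $Y$ the inequality
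\begin{equation}\label{PS}
\inf_P\|u-P\|_Y\le C\|\nabla^mu\|_X
\end{equation}
holds, and how large its best constant is.

We answer both questions in Theorem~\ref{main}. With a weight $g$ we associate the function
\[
\MM g(y)=\sup_{B\ni y}\ r_B^{m-n}\sup_{|p|\le1\text{ on }B}\ \inf_q\Big(\int_B|p-q|\,g+\int_{\rn\setminus2B}|q|\,g\Big),
\]
where $B$ is a ball of radius $r_B$ and $p,q$ are polynomials of degree at most $m-1$. We prove that \emph{the best constant in \eqref{PS} is comparable to the norm of $\MM$ from $Y'$ to $X'$}. This holds for every $m$, for every Banach function space $Y$, and for every $X$ that satisfies the averaging condition \eqref{A} below. If $X$ is rearrangement invariant, then \eqref{A} is automatic, and the constants of comparison depend on $m$ and $n$ only. Thus \eqref{hyp} is removed, neither space has to be rearrangement invariant, and the condition obtained is necessary as well as sufficient.

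The closest earlier results concern situations in which the polynomial is absent or prescribed in advance. For functions that decay at infinity and rearrangement-invariant norms, the Sobolev inequality is equivalent to the boundedness of the fractional maximal operator $M_m\colon Y'\to X'$ \cite{M19}; see \cite{BCS} for canceling operators. For compactly supported functions and $X=L^1$, the admissible measures were found by Meyers and Ziemer \cite{MeZ} and, for higher orders, by Maz'ya \cite{Maz}. The weighted form $\int|u|\,d\mu\le C\int|\nabla u|\,M_1\mu$ is proved in \cite{BMOPR} and goes back to \cite{FPW}. Embeddings of Besov spaces into general lattices were studied by Netrusov \cite{Net}. Lorist and Wagenaar \cite{LW} prove first-order two-weight inequalities on cubes, and they name higher orders, Banach function spaces and the entire space as directions for further work.

The difficulty in \eqref{PS} is that the best polynomial depends on $Y$. It may be determined at infinity, at singularities of a weight, or by the algebraic position of the set that carries $Y$ (see Example~\ref{blobs}). We show that, for a given weight, polynomials matter only near boundedly many points. Along the balls centered at such a point, Lemma~\ref{nested} shows that different scales can be kept from cancelling each other.

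Several tools are borrowed. The proof of Lemma~\ref{local} combines Maz'ya's truncation method with quantiles on dyadic cubes, in the manner of Lerner \cite{Ler}. The measure $\nu$ in Section~\ref{sec:main} is the continuous version of the sampling weights used in $\ell^1$ regression \cite{DDHKM}. Stopping-time decompositions governed by spaces of polynomials are familiar from Sobolev extension theory \cite{FIL}.

The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:ri} we specialize it to translation-invariant and rearrangement-invariant targets and recover \eqref{mih}. Section~\ref{sec:ex} contains examples.

\section{Preliminaries}

We denote by $\PP$ the space of real polynomials on $\rn$ of degree at most $m-1$, and we set $N=\dim\PP$. Balls are open, and $aB$ is the ball concentric with $B$ of radius $ar_B$. We write $g(E)=\int_Eg$. The constants implicit in $\lesssim$ and $\approx$ depend on $m$ and $n$ only. The equivalence of norms on $\PP$, after translation and scaling, is used without further mention.

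A \emph{Banach function space} $Y$ over a measurable set $E\subseteq\rn$ with $|E|>0$ is given by a norm on measurable functions on $E$ that is monotone and has the Fatou property. We also require that each subset of $E$ of positive measure has a subset of positive measure whose characteristic function belongs to $Y$. This is wider than the definition in \cite{BS}; for instance, weights with nonintegrable singularities are allowed. The associate norm is $\|g\|_{Y'}=\sup\{\int_E|vg|\colon\|v\|_Y\le1\}$.

By a \emph{weight} we mean, unless stated otherwise, a nonnegative bounded function on $\rn$ with bounded support. Let $\GG(Y)$ be the convex set of weights $g$ that vanish outside $E$ and satisfy $\|g\|_{Y'}\le1$. The Lorentz--Luxemburg theorem \cite[Theorem~71.1]{Zaa} and monotone convergence give
\begin{equation}\label{LL}
\|v\|_Y=\sup_{g\in\GG(Y)}\int|v|\,g .
\end{equation}
For rearrangement-invariant spaces and the functions $g^*$ and $g^{**}$, we follow \cite{BS}.

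Let $X\subseteq L^1_{\rm loc}(\rn)$ be a Banach function space over $\rn$. The space $V^mX$ consists of all $u\in W^{m,1}_{\rm loc}(\rn)$ with $|\nabla^mu|\in X$. The best constant in \eqref{PS} is
\[
C_m(X,Y)=\sup\Big\{\inf_{P\in\PP}\|u-P\|_Y\colon u\in V^mX,\ \|\nabla^mu\|_X\le1\Big\}\in[0,\infty].
\]

Let $S_tf(x)$ be the mean of $f$ over $B(x,t)$. A \emph{spreading} of $f\ge0$ is a function
\[
H=\sup_jS_{t_j}f_j,\qquad\text{where } t_j>0,\quad f_j\ge0,\quad\sum_jf_j\le f,
\]
and $j$ runs through a countable set. If $H_i$ is a spreading of $f_i$ and $\sum_if_i\le Kf$, then $K^{-1}\sup_iH_i$ is a spreading of $f$. Our assumption on $X$ is that there is a constant $A$ such that
\begin{equation}\label{A}\tag{A}
\|H\|_X\le A\|f\|_X\quad\text{whenever $H$ is a spreading of $f$.}
\end{equation}
Related averaging conditions are discussed in \cite{Nie}.

Every rearrangement-invariant space satisfies \eqref{A} with $A=1$. Indeed, the sublinear operator $v\mapsto\sup_jS_{t_j}(|v|f_j/f)$, where $0/0=0$, has norm at most $1$ on $L^1$ and on $L^\infty$. Hence $H^{**}\le f^{**}$, and \cite[Chapter~2, Theorem~4.6]{BS} applies. Condition \eqref{A} also holds if the Hardy--Littlewood maximal operator $M$ is bounded on $X$ or on $X'$, because $H\le Mf$ and, for $v\ge0$,
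\[
\int vH\le\sum_j\int f_jS_{t_j}v\le\int f\,Mv .
\]
In particular, it holds for $X=L^p(w)$ with $1\le p<\infty$ and $w\in A_p$.

For $H\ge0$, let $\uH(B)$ be the essential infimum of $H$ over $B$, and let $\uH(x,r)=\uH(B(x,r))$. Clearly
\begin{equation}\label{avg}
\int_{B(x,t)}f\lesssim t^n\,\uH(x,t)\quad\text{if }H\ge S_{2t}f .
\end{equation}
For $0<t\le\infty$ we set
\[
J_tH(x)=\int_0^t\uH(x,r)\,r^{m-1}\,dr .
\]
Since $\uH(x,r)$ is nonincreasing in $r$, we have
\begin{equation}\label{Jprop}
J_{Kt}H\le K^mJ_tH\quad(K\ge1),\qquad\sum_{j\ge0}t_j^m\,\uH(x,t_j)\lesssim J_{t_0}H(x)\quad\text{if }t_{j+1}\le t_j/2 .
\end{equation}
Let $O_\lambda$ be the union of all balls in which $H\ge\lambda$ a.e. Then $H\ge\lambda$ a.e.\ in $O_\lambda$, and
\begin{equation}\label{layer}
J_tH(x)=\frac1m\int_0^\infty\min\{\dist(x,\rn\setminus O_\lambda),t\}^m\,d\lambda .
\end{equation}

Finally, we list the classical results that we need.
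\begin{enumerate}[(a)]
\item Let $\Omega$ be a cube, a ball or an annulus, and let $u\in W^{m,1}(\Omega)$. Let $P_\Omega\in\PP$ be defined by $\int_\Omega\partial^\alpha(u-P_\Omega)=0$ for $|\alpha|<m$. Then $\int_\Omega|u-P_\Omega|\le C(\operatorname{diam}\Omega)^m\int_\Omega|\nabla^mu|$, where $C$ depends on $m$, $n$ and the shape of $\Omega$ only \cite[Chapter~1]{Maz}. For annuli this needs $n\ge2$.
\item If $v\in W^{1,1}(Q)$ has mean zero on a cube $Q$, then $|v(x)|\lesssim\int_Q|x-y|^{1-n}|\nabla v(y)|\,dy$ for a.e.\ $x\in Q$ \cite[Lemma~7.16]{GT}.
\item For each open $O\subsetneq\rn$ there is $\Delta\in C^\infty(O)$ such that $\Delta\approx\dist(\cdot,\rn\setminus O)$ and $|\nabla^s\Delta|\lesssim\Delta^{1-s}$ for $s\le m$ \cite[Chapter~VI, Theorem~2]{Ste}.
\item (Auerbach's lemma.) Each finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm $1$.
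\item (Helly's theorem.) A family of compact convex subsets of $\PP$ has a common point if any $N+1$ of its members do.
\end{enumerate}

\section{Poincar\'e-Sobolev inequalities in Banach function spaces}\label{sec:main}

For a weight $g$ and a ball $B$, we set
\[
\kappa_g(B)=\sup_{\substack{p\in\PP\\|p|\le1\text{ on }B}}\ \inf_{q\in\PP}\Big(\int_B|p-q|\,g+\int_{\rn\setminus2B}|q|\,g\Big),\qquad
\MM g(y)=\sup_{B\ni y}r_B^{m-n}\kappa_g(B).
\]
The function $\MM g$ is lower semicontinuous. Our main result reads as follows.

\begin{theorem}\label{main}
Let $m\in\mathbb N$. Let $X$ be a Banach function space over $\rn$ that satisfies \eqref{A}, and let $Y$ be a Banach function space over a measurable subset of $\rn$. Set
\[
\mathcal N=\sup_{g\in\GG(Y)}\|\MM g\|_{X'} .
\]
Then
\[
A^{-1}\mathcal N\lesssim C_m(X,Y)\lesssim A\,\mathcal N .
\]
In particular, \eqref{PS} holds if and only if $\mathcal N<\infty$. In that case, for each $u\in V^mX$ there is $P\in\PP$ such that $\|u-P\|_Y\lesssim A\,\mathcal N\,\|\nabla^mu\|_X$.
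\end{theorem}

\begin{remark}
The number $\kappa_g(B)$ measures how closely a single polynomial can imitate a given polynomial on $B$ and zero outside $2B$. If $m=1$, then $\kappa_g(B)=\min\{g(B),g(\rn\setminus2B)\}$.

The theorem determines the best constant up to the stated factors, not exactly. We do not claim that \eqref{A} is the weakest possible assumption, but the dependence on $A$ cannot be removed. Indeed, let $m=1$, $X=L^1((\varepsilon+|x|)\,dx)$ and $Y=L^1(B(0,1))$. Then $\mathcal N\gtrsim1/\varepsilon$. On the other hand, $C_1(X,Y)\lesssim1$, by (a) on an annulus and the Hardy inequality $n\int|v|\le\int|x||\nabla v|$ for compactly supported $v$.
\end{remark}

The proof of Theorem~\ref{main} requires several auxiliary results. The first two show that the potential $J_tH$ describes the size of Sobolev functions from above and from below.

\begin{lemma}\label{local}
Let $Q$ be a cube of side $\ell$ and let $u\in W^{m,1}(Q)$. There is a spreading $H$ of $|\nabla^mu|\chi_Q$ such that $|u-P_Q|\lesssim J_\ell H$ a.e.\ in $Q$.
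\end{lemma}

\begin{proof}
First let $0\le w\in W^{1,1}(Q)$. For a dyadic subcube $R$ of $Q$, set
\[
b_R=\inf\{t\ge0\colon|R\cap\{w>t\}|\le2^{-n-1}|R|\}.
\]
For $R\ne Q$, let $a_R$ be the largest $b_{R'}$ over the dyadic cubes $R'\supsetneq R$, and let $E_R=R\cap\{a_R<w<b_R\}$. The sets $E_R$ are pairwise disjoint. By the Lebesgue density theorem,
\[
w(x)\le\sup_{R\ni x}b_R=b_Q+\sum_{R\ne Q}(b_R-a_R)_+\chi_R(x)\quad\text{for a.e.\ }x\in Q .
\]
Suppose that $b_R>a_R$. The function $\min\{(w-a_R)_+,b_R-a_R\}$ vanishes on at least half of $R$, because $a_R\ge b_{R'}$ for the parent $R'$ of $R$. It equals $b_R-a_R$ on a subset of $R$ of measure at least $2^{-n-1}|R|$. The Poincar\'e inequality therefore gives $(b_R-a_R)|R|\lesssim|R|^{1/n}\int_{E_R}|\nabla w|$. Estimating $b_Q$ by Chebyshev's inequality, we obtain
\begin{equation}\label{box}
w\lesssim\frac1{|Q|}\int_Qw+\sum_{R\ne Q}|R|^{\frac1n-1}\Big(\int_{E_R}|\nabla w|\Big)\chi_R\quad\text{a.e.\ in }Q .
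\end{equation}

Now let $v=u-P_Q$ and $f=|\nabla^mu|\chi_Q$. We claim that for each $s=1,\dots,m$ there are $f_j\ge0$ with $\sum_{j\ge0}f_j\le f$ such that
\begin{equation}\label{ind}
|\nabla^{m-s}v|\lesssim\sum_{j\ge0}t_j^s\,S_{t_j}f_j\quad\text{a.e.\ in }Q,\qquad\text{where }t_j=2^{s-j}\sqrt n\,\ell .
\end{equation}
For $s=1$, apply \eqref{box} to $w=|\nabla^{m-1}v|$ and note that $\int_Qw\lesssim\ell\int_Qf$. Take $f_0=f/2$ and, for $j\ge1$, let $f_j$ be the restriction of $f/2$ to the union of the sets $E_R$ with $R$ of side $2^{-j}\ell$.

Assume that \eqref{ind} holds for some $s<m$. By (b),
\[
|\nabla^{m-s-1}v|\lesssim\sum_{i\ge0}t_iS_{t_i}(|\nabla^{m-s}v|\chi_Q)\lesssim\sum_{i,j\ge0}t_it_j^s\,S_{t_i}S_{t_j}f_j .
\]
On nonnegative functions we have $S_{t_i}S_{t_j}\le2^nS_{2t_l}$, where $l=\min\{i,j\}$. Collecting the terms with the same $l$, we get
\[
|\nabla^{m-s-1}v|\lesssim\sum_{l\ge0}t_l^{s+1}S_{2t_l}f_l',\qquad f_l'=\frac12\sum_{j\ge l}2^{l-j}f_j .
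\]
Since $\sum_lf_l'\le f$, this is \eqref{ind} for $s+1$.

Finally, take $s=m$ and $H=\sup_jS_{2t_j}f_j$, and use \eqref{avg} and \eqref{Jprop}.
\end{proof}

\begin{lemma}\label{major}
Let $0\le H\in L^1(\rn)$ have bounded support. There is $u\in W^{m,1}(\rn)$ such that $u\approx J_\infty H$, $|\nabla^mu|\lesssim H$, and $u=0$ a.e.\ on $\{H=0\}$.
\end{lemma}

\begin{proof}
Let $\Delta_i$ be given by (c) for the set $O_{2^i}$, and extend it by zero. The sets $O_{2^i}$ lie in a fixed ball. We have $\Delta_i^m\in W^{m,\infty}(\rn)$ and $|\nabla^s\Delta_i^m|\lesssim\Delta_i^{m-s}\chi_{O_{2^i}}$ for $s\le m$. Since $\sum_{i\in\mathbb Z}2^i\chi_{O_{2^i}}\le2H$ a.e., the series $u=\sum_{i\in\mathbb Z}2^i\Delta_i^m$ converges in $W^{m,1}(\rn)$ and has the last two properties. The first one follows from \eqref{layer}.
\end{proof}

Until the proof of Theorem~\ref{main}, we fix a weight $g$ that is not zero a.e. We write $\kappa=\kappa_g$ and
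\[
\|w\|_E=\int_E|w|\,g,\qquad\|w\|=\|w\|_{\rn},\qquad\delta(w)=\inf_{q\in\PP}\|w-q\| .
\]
Let $q_1,\dots,q_N$ be an Auerbach basis of $(\PP,\|\cdot\|)$, and let $d\nu=\sum_i|q_i|\,g\,dx$. Then $\nu(\rn)=N$, and $\|q\|_E\le\nu(E)\|q\|$ for $q\in\PP$. We call a set $E$ \emph{light} if $\nu(E)\le\frac12$. Thus
\begin{equation}\label{light}
\|q\|_E\le\|q\|_{\rn\setminus E}\quad\text{for each light $E$ and each }q\in\PP .
\end{equation}
By the triangle inequality (with $p=1$ in the definition of $\kappa$), it follows that
\begin{align}
\delta(w)&=\|w\|&&\text{if $w$ vanishes outside a light set},\label{l1}\\
\kappa(B)&\ge g(B)&&\text{if $2B$ is light}.\label{l2}
\end{align}
Let $\rho(x)$ be the largest $r$ for which $B(x,r)$ is light. The function $\rho$ is positive and $1$-Lipschitz, it tends to infinity as $|x|\to\infty$, and $\nu(B(x,\rho(x)))=\frac12$.

The next lemma describes the places where $\rho$ is small by means of a tree of balls.

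\begin{lemma}\label{tree}
There are $\Lambda=\Lambda(m,n)\ge100$, radii $r_j=r_0\Lambda^j$, $j\in\mathbb Z$, and families $\BB_j$ of balls of radius $r_j$, all centered in one set of at most $2N$ points, with the following properties.
\begin{enumerate}[\rm(i)]
\item The balls $4B$, $B\in\BB_j$, are pairwise disjoint. For each $B'\in\BB_{j-1}$ there is $B\in\BB_j$ with $2B'\subseteq\frac15B$; we call $B'$ a child of $B$. For small $j$ the family $\BB_j$ is empty, and for large $j$ it consists of one ball whose center does not depend on $j$.
\item We have $\rho\le5r_j$ on $4B$ for $B\in\BB_j$, and $\rho\ge r_j/30$ outside $\bigcup_{B\in\BB_j}\frac15B$.
\item The annulus $4B\setminus B$ is light for each $B\in\BB_j$.
\item Call a ball regular if it has exactly one child and is concentric with it. At most $8N^3$ balls of $\BB=\bigcup_j\BB_j$ are not regular.
\end{enumerate}
\end{lemma}

\begin{proof}
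Choose $z_1,z_2,\dots$ successively, as long as possible, so that $z_i$ minimizes $\rho$ on the closed set of those $x$ for which $B(x,\rho(x))$ misses $B(z_s,\rho(z_s))$ for all $s<i$. Write $\rho_i=\rho(z_i)$. The selected balls are disjoint and have $\nu$-measure $\frac12$, so there are at most $2N$ of them. Given $x$, let $i$ be the first index for which $B(x,\rho(x))$ meets $B(z_i,\rho_i)$. Then $\rho_i\le\rho(x)$ and $|x-z_i|<2\rho(x)$. Hence
\begin{equation}\label{centers}
\rho(x)\le\min_i(\rho_i+|x-z_i|)\le3\rho(x).
\end{equation}

Let $D$ be the set of all numbers $\rho_i$ and $|z_i-z_s|$, $i\ne s$. It has at most $4N^2$ elements. The intervals $[100^a/10,\,10\cdot100^a)$, $a\in\mathbb Z$, partition $(0,\infty)$. For a residue $b$ modulo $T=8N^2$, let $I_b$ be the union of those with $a\equiv b$, and let $W_b=\bigcup_i\{x\colon|x-z_i|\in I_b\}$. Since $\sum_b\nu(W_b)\le2N^2$, fewer than $4N^2$ of the sets $W_b$ fail to be light. At most $4N^2$ of the sets $I_b$ meet $D$. We can therefore fix $b$ such that $W_b$ is light and $I_b\cap D=\emptyset$. Set $\Lambda=100^T$ and $r_j=100^b\Lambda^j$. No element of $D$ lies in $[r_j/10,10r_j)$.

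Call $z_i$ active at level $j$ if $\rho_i<r_j/10$; otherwise $\rho_i\ge10r_j$. The active points split into classes such that distances within a class are less than $r_j/10$ and distances between classes are at least $10r_j$. Let $\BB_j$ consist of the balls of radius $r_j$ centered at the point of least index in each class.

Property (i) holds because a point active at level $j-1$ is active at level $j$, and $r_j/10+2r_{j-1}\le r_j/5$. Property (ii) follows from \eqref{centers}, and (iii) follows from $4B\setminus B\subseteq W_b$. If $(r_{j-1},r_j)$ misses $D$, then the classes at the levels $j-1$ and $j$ coincide, and all balls of $\BB_j$ are regular. This gives (iv).
\end{proof}

We next show that contributions of nested sets add up modulo polynomials, provided that their coefficients are suitably adjusted.

\begin{lemma}\label{nested}
Let $p\in\PP$, let $E_1\subseteq\dots\subseteq E_k$ be measurable sets, and let $c_1,\dots,c_k\ge0$. Then
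\[
\sum_{j=1}^kc_j\,\delta(p\chi_{E_j})\lesssim\Theta:=\sup_{|\varepsilon_j|\le1}\delta\Big(p\sum_{j=1}^k\varepsilon_jc_j\chi_{E_j}\Big).
\]
\end{lemma}

\begin{proof}
Let $s_j=c_1+\dots+c_j$, $s_0=0$ and $E_0=\emptyset$. Define $\Phi=s_{j-1}$ on $E_j\setminus E_{j-1}$ and $\Phi=s_k$ outside $E_k$. Then $\{\Phi<\lambda\}=E_j$ for $s_{j-1}<\lambda\le s_j$. Set $w_\lambda=p\chi_{\{\Phi<\lambda\}}$. We have to show that $\int_0^{s_k}\delta(w_\lambda)\,d\lambda\lesssim\Theta$.

By (d) and the Hahn--Banach theorem, there is a linear projection $\Pi$ of $L^1(g)$ onto $\PP$ of norm at most $N$. It satisfies $\|w-\Pi w\|\le(N+1)\delta(w)$. With $q_\lambda=\Pi w_\lambda$, we get
\begin{equation}\label{signs}
\Big\|\int_0^{s_k}\varepsilon(\lambda)(w_\lambda-q_\lambda)\,d\lambda\Big\|\lesssim\Theta\quad\text{for each measurable $\varepsilon$ with }|\varepsilon|\le1 .
\end{equation}
Since $\nu(\rn)=N$, we can divide $(0,s_k)$, up to finitely many points, into at most $2N+1$ intervals $I=(a,b)$ for which $\{a<\Phi<b\}$ is light. It suffices to treat one such interval.

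Let $V_-=\{\Phi\le a\}$ and $V_+=\{\Phi\ge b\}$. For $\lambda\in I$, the function $w_\lambda-q_\lambda$ equals the polynomial $p-q_\lambda$ on $V_-$ and the polynomial $-q_\lambda$ on $V_+$. For each seminorm $|\cdot|_*$ on $\PP$ and each integrable $\PP$-valued function $\lambda\mapsto a_\lambda$, Auerbach's lemma gives
\[
\int_I|a_\lambda|_*\,d\lambda\le N\sup_{|\varepsilon|\le1}\Big|\int_I\varepsilon(\lambda)a_\lambda\,d\lambda\Big|_* .
\]
Hence \eqref{signs} implies that
\[
\int_Ie(\lambda)\,d\lambda\lesssim\Theta,\qquad\text{where }e(\lambda)=\|p-q_\lambda\|_{V_-}+\|q_\lambda\|_{V_+}.
\]
Choose $\lambda_0\in I$ with $|I|\,e(\lambda_0)\le\int_Ie$, and set $q=q_{\lambda_0}$. By \eqref{light},
\[
\|q_\lambda-q\|\le2\|q_\lambda-q\|_{V_-\cup V_+}\le2e(\lambda)+2e(\lambda_0).
\]
Thus $\int_I\|q_\lambda-q\|\,d\lambda\lesssim\Theta$. Denoting the two halves of $I$ by $I_1$ and $I_2$, we deduce from \eqref{signs} that
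\begin{equation}\label{halves}
\Big\|\int_{I_i}(w_\lambda-q)\,d\lambda\Big\|\lesssim\Theta,\qquad i=1,2 .
\end{equation}

For fixed $x$, the function $\phi(\lambda)=w_\lambda(x)-q(x)$ is a step function with at most one jump. It is therefore equal to a constant $\beta$ on one half of $I$, say on $I_2$, and it takes at most one other value on $I_1$. Then $\int_{I_1}|\phi|\le|\int_{I_1}\phi|+2|\beta||I_2|$. In either case,
\[
\int_I|\phi|\le3\Big|\int_{I_1}\phi\Big|+3\Big|\int_{I_2}\phi\Big| .
\]
Integrating against $g(x)\,dx$ and using \eqref{halves}, we obtain $\int_I\delta(w_\lambda)\,d\lambda\le\int_I\|w_\lambda-q\|\,d\lambda\lesssim\Theta$.
\end{proof}

We shall compare both sides of the inequalities in Theorem~\ref{main} with one intermediate quantity. For $H\ge0$, set
\[
\EE_0(H)=\int g(x)\,J_{\rho(x)/5}H(x)\,dx,\qquad\EE(H)=\EE_0(H)+\sum_{B\in\BB}r_B^m\,\uH(4B)\,\tau(B),
\]
where
\[
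\tau(B)=\sup\{\delta(p\chi_B)\colon p\in\PP,\ |p|\le1\text{ on }B\}.
\]
The sum is finite in length, since $\tau(B)=0$ when $B$ contains the support of $g$. By Lemma~\ref{tree}, the annuli $2B\setminus B$, $B\in\BB$, are pairwise disjoint, and $\rho\ge r_B/30$ on $2B\setminus B$. Hence \eqref{Jprop} gives
\begin{equation}\label{ann}
\sum_{B\in\BB}r_B^m\,\uH(4B)\,g(2B\setminus B)\lesssim\EE_0(H).
\end{equation}

\begin{proposition}\label{cycle}
\begin{enumerate}[\rm(i)]
\item For each $u\in W^{m,1}_{\rm loc}(\rn)$ there is a spreading $H$ of $|\nabla^mu|$ such that $\delta(u)\lesssim\EE(H)$.
\item For each measurable $H\ge0$, we have $\EE(H)\lesssim\int H\,\MM g$.
\item For each measurable $f\ge0$ there is a spreading $H$ of $f$ such that $\int f\,\MM g\lesssim\EE(H)$.
\item For each $0\le H\in L^1_{\rm loc}(\rn)$, we have $\EE(H)\lesssim\sup\{\delta(u)\colon u\in W^{m,1}_{\rm loc}(\rn),\ |\nabla^mu|\le H\}$.
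\end{enumerate}
\end{proposition}

\begin{proof}
We write $U_j$ for the union of the balls of $\BB_j$.

(i) Let $f=|\nabla^mu|$. For $B\in\BB_j$, set $\Sigma_B=B\setminus U_{j-1}$. These sets partition $\rn$, and $\rho\gtrsim r_B$ on $\Sigma_B$. Let $\Omega_B=2B\setminus\frac12\overline{B'}$ if $B$ is regular with child $B'$, and let $\Omega_B=2B$ otherwise. If $B$ is regular, then $\rho\approx r_B$ on $\Omega_B$. By Lemma~\ref{tree}(i) and (iv), it follows that
\begin{equation}\label{overlap}
\sum_{B\in\BB}\chi_{\Omega_B}\lesssim1 .
\end{equation}
Let $P_B=P_{\Omega_B}$ and $h_B=r_B^{-n}\int_{\Omega_B}f$. The sets $\Omega_B$ have only two shapes, so (a) gives $\int_{\Omega_B}|u-P_B|\lesssim r_B^{m+n}h_B$. If $B'$ is a child of $B$, then $2B'\setminus\overline{B'}\subseteq\Omega_B\cap\Omega_{B'}$. Consequently,
\begin{equation}\label{child}
|P_{B'}-P_B|\lesssim r_{B'}^m(h_{B'}+h_B)\quad\text{on }B'.
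\end{equation}

Cover $\Sigma_B$ by those cubes of a grid of side $r_{j-1}/(4\sqrt n)$ that meet it. These cubes lie in $\Omega_B$, and (a) shows that $|P_Q-P_B|\lesssim r_B^mh_B$ on each such cube $Q$. Let $H_Q$ be given by Lemma~\ref{local}. Take the supremum, over all $B$ and all the corresponding $Q$, of the functions $H_Q$ and $S_{8r_B}(f\chi_{\Omega_B})$. By \eqref{overlap}, a constant multiple $H$ of this supremum is a spreading of $f$. By \eqref{avg}, we have $h_B\lesssim\uH(4B)$. Using \eqref{Jprop}, we obtain
\begin{equation}\label{shell}
|u-P_B|\lesssim J_{r_B}H\lesssim J_{\rho/5}H\quad\text{a.e.\ on }\Sigma_B .
\end{equation}

Let $u_j$ be equal to $P_B$ on each $B\in\BB_j$ and to $u$ outside $U_j$. Then $u_j=u$ for small $j$, $\delta(u_j)=0$ for large $j$, and
\[
u_{j-1}-u_j=\sum_{B\in\BB_j}\Big((u-P_B)\chi_{\Sigma_B}+\sum_{B'\text{ child of }B}(P_{B'}-P_B)\chi_{B'}\Big).
\]
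Since $\delta$ is a seminorm and $\uH(4B)\le\uH(4B')$, the estimates \eqref{child} and \eqref{shell} give $\delta(u)\lesssim\EE(H)$.

(ii) Fix $\lambda>0$, and let $\sigma=\min\{\dist(\cdot,\rn\setminus O_\lambda),\rho/5\}$. This function is $1$-Lipschitz. If $y\in B(x,\sigma(x)/2)$, then $y\in O_\lambda$, $\sigma(y)\approx\sigma(x)$ and $x\in B(y,\sigma(y))$. By Fubini's theorem and \eqref{l2},
\[
\int g\,\sigma^m\lesssim\int_{O_\lambda}\sigma(y)^{m-n}\,g\big(B(y,\sigma(y))\big)\,dy\le\int_{O_\lambda}\MM g .
\]
Integrating in $\lambda$ and using \eqref{layer}, we get $\EE_0(H)\lesssim\int H\,\MM g$.

Now let $B\in\BB$, and let $p\in\PP$ satisfy $|p|\le1$ on $B$. Then $|p|\lesssim1$ on $2B$. Choose $q,q'\in\PP$ such that
\[
\|p-q\|_B+\|q\|_{\rn\setminus2B}\le\kappa(B),\qquad\|p-q'\|_{2B}+\|q'\|_{\rn\setminus4B}\lesssim\kappa(2B).
\]
Since $4B\setminus B$ is light, \eqref{light} gives
\[
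\|q-q'\|_{4B\setminus B}\le\|q-q'\|_B+\|q-q'\|_{\rn\setminus4B}\lesssim\kappa(B)+\kappa(2B).
\]
We estimate $\|q\|_{2B\setminus B}$ by writing $q=(q-q')+(q'-p)+p$. As $\delta(p\chi_B)\le\|p\chi_B-q\|$, this yields
\[
\tau(B)\lesssim\kappa(B)+\kappa(2B)+g(2B\setminus B).
\]
The contribution of the last term to $\EE(H)$ is controlled by \eqref{ann}. Moreover,
\[
r_B^m\,\uH(4B)\big(\kappa(B)+\kappa(2B)\big)\lesssim\int_{B\setminus\frac12B}H\,\MM g ,
\]
and the sets $B\setminus\frac12B$, $B\in\BB$, are pairwise disjoint. This proves (ii).

(iii) Let $B_0$ be any ball, and choose $j$ with $10r_j\le r_{B_0}<10r_{j+1}$. Let $\mathcal F$ consist of the balls of $\BB_j$ that meet $B_0$; they lie in $2B_0$. If $p\in\PP$ and $|p|\le1$ on $B_0$, then the function
\[
w=p\chi_{B_0\setminus U_j}+\sum_{B\in\mathcal F}p\chi_B
\]
equals $p$ on $B_0$ and vanishes outside $2B_0$. The infimum in the definition of $\kappa(B_0)$ is therefore at most $\delta(w)$, and so
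\[
\kappa(B_0)\lesssim g(B_0\setminus U_j)+\sum_{B\in\mathcal F}\tau(B).
\]
With $K=30\Lambda$, it follows that $\MM g\lesssim\sup_ja_j$, where
\[
a_j(y)=r_j^{m-n}\Big(g\big(B(y,Kr_j)\setminus U_j\big)+\sum_{B(z,r_j)\in\BB_j,\ |z-y|<Kr_j}\tau\big(B(z,r_j)\big)\Big).
\]
We have $a_j=0$ for large $j$, and $a_j\to0$ as $j\to-\infty$. Hence $\rn$ can be partitioned into measurable sets $E_j$ on which the supremum equals $a_j$. Let $H=\sup_jS_{2Kr_j}(f\chi_{E_j})$. By Fubini's theorem and \eqref{avg},
\[
\int_{E_j}fa_j\lesssim\int_{\rn\setminus U_j}g(x)\,r_j^m\,\uH(x,r_j)\,dx+\sum_{B\in\BB_j}r_j^m\,\uH(4B)\,\tau(B).
\]
If $x\notin U_j$, then $r_j\le30\rho(x)$. Summing over $j$ and using \eqref{Jprop}, we obtain (iii).

(iv) Denote the supremum by $\Gamma$. We first show that $\EE_0(H)\lesssim\Gamma$. Choose a maximal set of points $x_a$ in the support of $g$ for which the balls $B(x_a,\rho(x_a)/10)$ are disjoint. This set is finite. Since $\rho$ is $1$-Lipschitz, the light balls $B_a=B(x_a,\rho(x_a)/2)$ have bounded overlap, so $\sum_a\nu(B_a)\lesssim1$. If $x$ is in the support of $g$, then $|x-x_a|<(\rho(x)+\rho(x_a))/10$ for some $a$, and this implies $B(x,\rho(x)/5)\subseteq B_a$.

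Start with each $B_a$ in a group of its own, and merge two groups whenever the sum of $\nu(B_a)$ over both is at most $\frac12$. At the end, at most one group has sum at most $\frac14$, so the number of groups is $\lesssim1$. Let $W_s$ be the union of the balls in the $s$-th group. It is a bounded light set. Let $u_s$ be given by Lemma~\ref{major} for $H\chi_{W_s}$. By \eqref{l1},
\[
\EE_0(H)\le\sum_s\int g\,J_\infty(H\chi_{W_s})\lesssim\sum_s\|u_s\|=\sum_s\delta(u_s)\lesssim\Gamma .
\]

For $B\in\BB$ with center $z$, we have $\tau(B)\lesssim\sum_{|\alpha|<m}r_B^{-|\alpha|}\,\delta((x-z)^\alpha\chi_B)$. There are at most $2N$ centers, so we may fix $z$ and $\alpha$. Let $p=(x-z)^\alpha$. Let $B_1\subseteq\dots\subseteq B_k$ be the balls of $\BB$ with center $z$ and $\tau(B_j)\ne0$, and set $c_j=r_{B_j}^{m-|\alpha|}\,\uH(4B_j)$. It remains to show that $\sum_jc_j\delta(p\chi_{B_j})\lesssim\Gamma$.

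Take $\zeta_j\in C_c^\infty(2B_j)$ with $\zeta_j=1$ on $B_j$ and $|\nabla^s\zeta_j|\lesssim r_{B_j}^{-s}$ for $0\le s\le m$. Given $|\varepsilon_j|\le1$, set $u=p\sum_j\varepsilon_jc_j\zeta_j$. Since $\nabla^mp=0$,
\[
|\nabla^mu|\lesssim\sum_j\uH(4B_j)\,\chi_{2B_j\setminus B_j}\le H\quad\text{a.e.}
\]
Therefore, by \eqref{ann},
\[
\delta\Big(p\sum_j\varepsilon_jc_j\chi_{B_j}\Big)\lesssim\delta(u)+\sum_jr_{B_j}^m\,\uH(4B_j)\,g(2B_j\setminus B_j)\lesssim\Gamma+\EE_0(H)\lesssim\Gamma .
\]
Lemma~\ref{nested} completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We write $\delta_g$ for the seminorm $\delta$ associated with $g$. Let $g\in\GG(Y)$ be nonzero, and let $f\ge0$ satisfy $\|f\|_X\le1$. Let $H$ be given by Proposition~\ref{cycle}(iii). Then $\|H\|_X\le A$ by \eqref{A}. Since $\delta_g(u)\le\inf_P\|u-P\|_Y$, parts (iii) and (iv) of the proposition give
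\[
\int f\,\MM g\lesssim\sup\{\delta_g(u)\colon|\nabla^mu|\le H\}\le A\,C_m(X,Y).
\]
Taking the supremum over $f$ and $g$, we obtain $\mathcal N\lesssim A\,C_m(X,Y)$.

Conversely, assume that $\mathcal N<\infty$, and let $u\in V^mX$. By parts (i) and (ii), H\"older's inequality and \eqref{A},
\[
b:=\sup_{g\in\GG(Y)}\delta_g(u)\lesssim A\,\mathcal N\,\|\nabla^mu\|_X .
\]
For nonzero $g\in\GG(Y)$, the set $\mathcal C_g=\{P\in\PP\colon\int|u-P|\,g\le(N+1)b\}$ is compact and convex. Given $N+1$ such weights $g_i$, their arithmetic mean $g$ belongs to $\GG(Y)$. A polynomial that realizes $\delta_g(u)$ then lies in each $\mathcal C_{g_i}$. By Helly's theorem, some $P$ lies in all the sets $\mathcal C_g$. By \eqref{LL}, it satisfies $\|u-P\|_Y\le(N+1)b$.
\end{proof}

\section{Poincar\'e-Sobolev inequalities in rearrangement-invariant spaces}\label{sec:ri}

When the norm of $Y$ is invariant under translations, $\MM$ can be replaced by the fractional maximal operator $M_mg(y)=\sup_{B\ni y}r_B^{m-n}g(B)$.

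\begin{theorem}\label{trans}
Let $X$ satisfy \eqref{A}, and let $Y$ be a Banach function space over $\rn$ with a translation-invariant norm. Then
\[
A^{-1}\|M_m\|_{Y'\to X'}\lesssim C_m(X,Y)\lesssim A\,\|M_m\|_{Y'\to X'} .
\]
\end{theorem}

\begin{proof}
The choice $q=0$ shows that $\MM g\le M_mg$, which gives the upper bound. Conversely, let $g\in\GG(Y)$ and $R>0$. Take $e\in\rn$ with $|e|=5R$, and set $G=\sum_{j=0}^mg(\cdot-je)$. Then $G/(m+1)\in\GG(Y)$. The $m$-th difference of any $q\in\PP$ vanishes, so $|q(x)|\le2^m\sum_{j=1}^m|q(x+je)|$. If $B\subseteq B(0,R)$, then $B+je$ misses $2B$ for $j\ge1$. Hence
\[
g(B)\le\int_B|1-q|\,g+\int_B|q|\,g\le\int_B|1-q|\,G+2^m\int_{\rn\setminus2B}|q|\,G .
\]
Thus $g(B)\le2^m\kappa_G(B)$ for all balls $B\subseteq B(0,R)$. Letting $R\to\infty$ and using the Fatou property of $X'$, we obtain $\|M_mg\|_{X'}\lesssim\mathcal N$. By monotone convergence, $\|M_m\|_{Y'\to X'}\lesssim\mathcal N$.
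\end{proof}

\begin{theorem}\label{ri}
Let $X$ and $Y$ be rearrangement-invariant spaces over $\rn$. If $m>n$, then $C_m(X,Y)=\infty$. If $m\le n$, then
\[
C_m(X,Y)\approx\sup_{\|g\|_{Y'}\le1}\|t^{\frac mn}g^{**}(t)\|_{X'(0,\infty)} .
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{trans} with $A=1$. If $m>n$, then $M_mg\equiv\infty$ for each nonzero $g\ge0$. Let $m\le n$. If $g$ is radially nonincreasing, then $M_mg(y)\gtrsim t^{m/n}g^{**}(t)$ for $t=|B(0,|y|)|$. This gives the lower bound.

For the upper bound, we use the standard covering argument. Let $F\subseteq\{M_mg>\lambda\}$ be a nonempty compact set. There are finitely many disjoint balls $B_i$, of total measure $s\ge3^{-n}|F|$, with $g(B_i)>\lambda r_{B_i}^{n-m}$. Therefore
\[
\lambda s^{1-\frac mn}\lesssim\lambda\sum_ir_{B_i}^{n-m}\le s\,g^{**}(s).
\]
It follows that $t^{m/n}g^{**}(t)>c\lambda$ on $(s/2,s)$, where $c=c(m,n)>0$. Hence
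\[
|\{M_mg>\lambda\}|\lesssim|\{t>0\colon t^{m/n}g^{**}(t)>c\lambda\}| .
\]
Dilations are bounded on $X'(0,\infty)$, uniformly in $X$ \cite[Chapter~3, Proposition~5.11]{BS}. Thus $\|M_mg\|_{X'}\lesssim\|t^{m/n}g^{**}(t)\|_{X'(0,\infty)}$.
\end{proof}

\begin{remark}
For $Y=X^m$, the supremum in Theorem~\ref{ri} equals $1$, and we obtain \eqref{mih} with a constant depending on $m$ and $n$ only. Testing with a characteristic function shows that no rearrangement-invariant target exists unless $m\le n$ and the second condition in \eqref{hyp} holds. Outside this range, Theorem~\ref{main} still decides which Banach function spaces are targets.
\end{remark}

\section{Examples}\label{sec:ex}

For weighted $L^1$ norms on the right-hand side, the criterion becomes a condition on single balls. Set
\[
\kappa_Y(B)=\sup_{\substack{p\in\PP\\|p|\le1\text{ on }B}}\ \inf_{q\in\PP}\big\|(p-q)\chi_B+q\chi_{\rn\setminus2B}\big\|_Y .
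\]

\begin{theorem}\label{L1}
Let $m\in\mathbb N$, let $w$ belong to the Muckenhoupt class $A_1$, and let $Y$ be a Banach function space over a measurable subset of $\rn$. Then $C_m(L^1(w),Y)$ is comparable to
\[
\sup_B\frac{r_B^m\,\kappa_Y(B)}{w(B)},
\]
with constants depending on $m$, $n$ and the $A_1$ constant of $w$ only.
\end{theorem}

\begin{proof}
For $X=L^1(w)$, we have $\|\MM g\|_{X'}=\sup_Br_B^{m-n}\kappa_g(B)/\underline w(B)$, and $\underline w(B)$ is comparable to $r_B^{-n}w(B)$. By \eqref{LL} and Helly's theorem, applied as in the proof of Theorem~\ref{main},
\[
\sup_{g\in\GG(Y)}\kappa_g(B)\le\kappa_Y(B)\le(N+1)\sup_{g\in\GG(Y)}\kappa_g(B).
\]
The assertion now follows from Theorem~\ref{main}.
\end{proof}

\begin{example}
Let $Y=L^2(v)$, where $v>0$ a.e.\ and $\PP\subseteq Y$. For $B=B(z,r)$, let $G$ and $G'$ be the Gram matrices of the polynomials $((x-z)/r)^\alpha$, $|\alpha|<m$, in $L^2(B,v)$ and in $L^2(\rn\setminus2B,v)$, respectively. Minimizing a quadratic form in $q$, we find that
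\[
\kappa_Y(B)^2\approx\|G(G+G')^{-1}G'\| .
\]
Theorem~\ref{L1} thus gives an explicit necessary and sufficient condition of Muckenhoupt type for every order $m$.
\end{example}

\begin{example}
Let $m>n$ and $\|v\|_Y=\||x|^{n-m}v\|_{L^\infty}$. If $0\notin\frac32B$, take $q=0$. Otherwise, let $q$ consist of the terms of $p$ of degree less than $m-n$. In both cases, $|p-q|$ on $B$ and $|q|$ outside $2B$ are $\lesssim(|x|/r_B)^{m-n}$. Hence $\kappa_Y(B)\lesssim r_B^{n-m}$. By Theorem~\ref{L1}, each $u\in V^mL^1$ admits $P\in\PP$ such that
\[
|u(x)-P(x)|\lesssim|x|^{m-n}\|\nabla^mu\|_{L^1}\quad\text{for a.e.\ }x\in\rn .
\]
\end{example}

Our last example shows why polynomials have to enter the definition of $\MM$.

\begin{example}\label{blobs}
Let $m=2$, $X=L^\infty$ and $Y=L^1(E)$, where $E$ is the union of three unit balls. By Theorem~\ref{main}, $C_2(X,Y)\approx\int\MM\chi_E$. Let $R\ge100$.

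Suppose first that the centers are $0$, $Re_1$ and $2Re_1$. Take $B=B(Re_1,R/4)$ and $p=1$. Since every affine $q$ satisfies $2q(x)=q(x-Re_1)+q(x+Re_1)$, we have $\kappa_{\chi_E}(B)\gtrsim1$. Hence $C_2(X,Y)\gtrsim R^2$.

Suppose now that the centers are $0$, $Re_1$ and $Re_2$. We have $\kappa_{\chi_E}(B)=0$ unless $B$ meets $E$ and $r_B\lesssim R$. If $10\le r_B\lesssim R$, choose an affine $q$ with $|\nabla q|\lesssim1/R$ that agrees with $p$ at the centers of the unit balls meeting $B$ and vanishes at the other centers. This gives $\kappa_{\chi_E}(B)\lesssim1/r_B$. For smaller balls, use $\kappa_{\chi_E}(B)\le|B|$. Thus $\MM\chi_E(y)\lesssim(1+\dist(y,E))^{1-n}$, and $\MM\chi_E$ is supported in a ball of radius $\lesssim R$. Hence $C_2(X,Y)\lesssim R$.

The two sets consist of the same balls at comparable mutual distances, yet their constants have different orders of magnitude.
\end{example}

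\end{document}
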